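\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{propos}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{osserv}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Indices that force a separatrix]{The indices that force a separatrix or a parabolic curve near a singular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any germ of reduced curve in a complex surface. We determine all the vectors which occur as the Camacho--Sad--Suwa indices of a holomorphic foliation whose separatrices are exactly the branches of $S$. Every other vector forces one more separatrix. For rational indices, this happens if and only if the matrix formed by the indices and by the intersection numbers of the branches is negative definite. For a map tangent to the identity which fixes $S$ and is tangential on it, a parabolic curve exists as soon as the same matrix is invertible. For irreducible $S$ this is the optimal condition $\Ind(f,S,p)\neq0$.
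\end{abstract}
\maketitle

\section{Introduction}

Fix a point $p$ of a complex surface $M$. A germ $\F$ of holomorphic foliation at $p$ is given by a holomorphic $1$-form with coprime coefficients. A \emph{separatrix} of $\F$ is a germ at $p$ of irreducible analytic invariant curve. We allow $\F$ to be regular, in which case the only separatrix is the leaf through $p$.

A separatrix always exists, by the theorem of Camacho and Sad \cite{CS}, and one may ask when the indices of some known separatrices force the existence of a further one. Locally, the condition $\Ind(\F,S,p)\notin\Q_{\ge0}$ is sufficient for a single separatrix $S$. This follows from the work of Cano \cite{Ca} when $S$ is smooth, and was proved by Degli Innocenti \cite[Theorem 1.1]{DI} when $S$ is any irreducible curve. The latter paper also has a sufficient condition for a branch accompanied by smooth transversal branches. Globally, there are the theorems of Camacho \cite{Cam}, Sebastiani \cite{Seb} and Toma \cite{To} on negative definite compact invariant curves; see also \cite[Chapter 3]{Bru}, \cite{ORV} and \cite{Pe}.

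Here we answer the local question completely, for every curve and for all complex values of the indices. Let $S=S_1\cup\dots\cup S_r$ be a germ of reduced curve at $p$, with branches $S_i$. Denote by $\Lambda(S)$ the set of those $c\in\C^r$ for which there is a foliation $\F$ whose separatrices are exactly $S_1,\dots,S_r$ and which satisfies $\Ind(\F,S_i,p)=c_i$ for all $i$. Thus $c$ \emph{forces another separatrix} precisely when $c\notin\Lambda(S)$.

By a \emph{resolution} of $S$ we mean a composition $\pi$ of one or more blow-ups over $p$ such that $\pi^{-1}(S\cup\{p\})$ has normal crossings. Let $D_v$, $v\in V$, be the components of this divisor. They are the strict transforms $D_1,\dots,D_r$ of the branches, and the compact curves. Let $d_i$ be the sum of the squares of the multiplicities of $S_i$ and of its strict transforms at the centres of $\pi$. Define the symmetric matrix $N=N_\pi(c)$ by
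\[
N_{ii}=c_i-d_i\quad(1\le i\le r),\qquad N_{vw}=D_v\cdot D_w\quad\text{otherwise.}
\]
Let $\B_\pi$ be the set of the matrices of the quadratic forms
\begin{equation}\label{eq:B}
\sum_{D_v\text{ compact}}\kappa_vz_v^2+\sum_{\{v,w\}}\delta_{vw}\bigl(t_{vw}z_v^2+2z_vz_w+t_{vw}^{-1}z_w^2\bigr),
\end{equation}
where the second sum runs over the pairs of distinct components which meet, and the parameters are rational numbers with $\kappa_v\ge0$, $0\le\delta_{vw}\le1$ and $t_{vw}>0$.

\begin{teor}\label{teor:main}
Let $S$ be a germ of reduced curve with $r$ branches, let $\pi$ be any resolution of $S$, and let $c\in\C^r$. The following are equivalent:
\begin{enumerate}
\item[(a)] $c\in\Lambda(S)$;
\item[(b)] for some resolution $\pi'$ of $S$, a principal minor of $N_{\pi'}(c)$ vanishes;
\item[(c)] for some $B\in\B_\pi$, a principal minor of $N_\pi(c)-B$ vanishes.
\end{enumerate}
When they hold, the foliation in {\rm(a)} can be chosen with no other formal separatrix.
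\end{teor}

So $\Lambda(S)$ is an explicit countable union of hypersurfaces, and it depends only on the equisingularity type of $S$. Several consequences can be stated without resolving $S$. Let $A(c)$ be the $r\times r$ matrix with
\[
A(c)_{ii}=c_i,\qquad A(c)_{ij}=S_i\cdot S_j\quad(i\ne j).
\]

\begin{corol}\label{corol:main}
\begin{enumerate}
\item If $S$ is irreducible, then $\Lambda(S)=\Q_{\ge0}$.
\item A vector $c\in\Q^r$ forces another separatrix if and only if $A(c)$ is negative definite.
\item A vector $c\in\C^r$ forces another separatrix in each of these cases: $A(\re c)$ is negative definite; the numbers $\im c_i$ are all positive or all negative; the $2^r$ products $\prod_{i\in J}c_i$, $J\subset\{1,\dots,r\}$, are linearly independent over $\Q$.
\end{enumerate}
\end{corol}

The inclusion $\Lambda(S)\subset\Q_{\ge0}$ in (1) is the theorem of \cite{DI}. The implication (a)$\Rightarrow$(b) adapts the known proof of the global theorems, in which the resolution tree is cut at the saddle-nodes (see \cite{To,Bru,Pe}). The main new steps are the converse, proved by writing down a $1$-form, and the passage to a single resolution. Other constructions of foliations with prescribed data are in \cite{LN} and \cite{Ge}, and formulas for the indices of a given foliation with saddle-nodes are in \cite{FFM}.

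The parallel question for a map $f$ with a curve $S$ of fixed points asks for parabolic curves. If $S$ is irreducible and $f$ is tangential on it, the condition $\Ind(f,S,p)\notin\Q_{\ge0}$ is again sufficient. This is due to Abate \cite{Ab} for smooth curves, to Bracci \cite{Br} for generalized cusps, and to Degli Innocenti \cite[Theorem 1.2]{DI} in general. For \emph{smooth} $S$ it was weakened to $\Ind(f,S,p)\ne0$ by Molino \cite{Mo}, under an extra hypothesis. L\'opez-Hernanz and Rosas \cite[Corollary 4.5]{LR1} then showed, still for smooth $S$, that it is enough for $p$ to be a singular point of $f$ in the sense of \cite{Ab}. See \cite{LH} for a survey. We treat arbitrary fixed point sets.

\begin{teor}\label{teor:diff}
Let $f\ne\mathrm{id}$ be a germ of biholomorphism tangent to the identity at $p$. Let $S_1,\dots,S_r$, with $r\ge0$, be the branches of $\Fix(f)$ on which $f$ is tangential, and put $c_i=\Ind(f,S_i,p)$. Suppose that $f$ has no parabolic curve at $p$. Then $r\ge1$ and $A(c)\lambda=0$ for some $\lambda\in(\C^*)^r$. If $c$ is real, $\lambda$ can be taken with positive entries.

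Conversely, let $S$ be any germ of reduced curve and suppose that $A(c)\lambda=0$ for some $\lambda$ with positive entries. Then there is a map $f$ tangent to the identity, with $\Fix(f)=S$, tangential on each $S_i$ with index $c_i$, and such that no orbit other than $\{p\}$ converges to $p$.
\end{teor}

In particular $\det A(c)\ne0$ gives a parabolic curve. For an irreducible curve, however singular, the indices which force a parabolic curve are exactly the nonzero ones. For real $c$, by the Perron--Frobenius theorem, a parabolic curve is forced if and only if the largest eigenvalue of $A(c)$ is not zero. For $r\ge2$ and non-real $c$ we prove only a sufficient condition (see Remark \ref{osserv:nonreal}).

The analytic input of Theorem \ref{teor:diff} comes from \cite{LRRS,Vi,LR1,LR2}, and we follow the strategy of \cite{LR1}. Lemma 5.2 of that paper contains the relation $\det A(c)=0$ for one smooth branch and for two smooth transversal branches.

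\section{Preliminary results}

\subsection{The C.S.S. index}
Let $C=\{l=0\}$ be a separatrix of $\F$, with primitive parametrization $\gamma(t)$. The foliation can be defined by a meromorphic form $R\,dl/l+\alpha$, where the function $R$ and the form $\alpha$ have no pole along $C$ and $R|_C\not\equiv0$. The Camacho--Sad--Suwa index \cite{CS,Su} is
\begin{equation}\label{eq:ind}
\Ind(\F,C,p)=-\Res_{t=0}\gamma^*(\alpha/R),
\end{equation}
and it does not depend on the choices. Blowing up a point where $C$ has multiplicity $m$ replaces $l$ by $x^m\tilde l$, with $\ord_tx=m$, and so lowers the index by $m^2$. The Index Theorem \cite{CS} says that the indices along a smooth compact invariant curve $D$ add up to $D\cdot D$. Hence, if $\pi$ is a resolution of $S$, $\tilde\F=\pi^*\F$ and $c_i=\Ind(\F,S_i,p)$, every invariant component $D_v$ satisfies
\begin{equation}\label{eq:sum}
\sum_{q\in D_v}\Ind(\tilde\F,D_v,q)=N_\pi(c)_{vv}.
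\end{equation}

A singular point is \emph{reduced} if the linear part of a generating vector field has eigenvalues $\mu_1\ne0$ and $\mu_2$ with $\mu_2/\mu_1\notin\Q_{>0}$. It then has exactly two formal separatrices, which are smooth and transversal. If $\mu_2\ne0$ the point is \emph{nondegenerate}: both separatrices converge, and their indices are $\mu_2/\mu_1$ and $\mu_1/\mu_2$. If $\mu_2=0$ the point is a \emph{saddle-node}: the \emph{strong} separatrix, tangent to the eigenspace of $\mu_1$, converges and has index $0$, and the other is called \emph{weak}. By Seidenberg's theorem \cite{Sei}, finitely many blow-ups of singular points make all singular points reduced, and this property survives further blow-ups. If an exceptional curve is not invariant, there are infinitely many separatrices.

Apart from the statements on convergence, all this holds for formal foliations too (see \cite[Sections 2 and 5]{LR1}).

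\subsection{Divisors on a resolution}
Let $\pi$ be a resolution and $E=\pi^{-1}(p)$. A \emph{corner} is a point where two components $D_v$ meet. The dual graph on $V$ is a tree, in which $1,\dots,r$ are leaves.

A \emph{divisor} will be a combination $Z=\sum z_vD_v$ with complex coefficients. Once $c$ is fixed, we write $Z\cdot Z'=\sum N_{vw}z_vz'_w$ with $N=N_\pi(c)$. Blowing up a point of $E$ lowers by one the diagonal entries of the components through it. Therefore, for any further composition $\sigma$ of such blow-ups, the usual rules hold: $\sigma^*Z\cdot\sigma^*Z'=Z\cdot Z'$, and $\sigma^*Z$ is orthogonal to the curves contracted by $\sigma$. Also
\begin{equation}\label{eq:proj}
\pi^*S_i\cdot D_v=0\quad(D_v\text{ compact}),\qquad \pi^*S_i\cdot\pi^*S_j=A(c)_{ij}.
\end{equation}
For $i\ne j$ this is the projection formula. For $i=j$ it holds because the compact part of $\pi^*S_i$ has intersection number $d_i$ with $D_i$.

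We shall use two standard facts. For any set $K$ of compact curves the submatrix $N_K$ is negative definite. The entries of $-N_K^{-1}$ are nonnegative, and they are positive if $K$ is connected.

\subsection{Maps tangent to the identity}
A \emph{parabolic curve} for $f$ at $p$ is a simply connected one dimensional complex submanifold $\Omega$ of a punctured neighbourhood of $p$ such that $f(\Omega)\subset\Omega$ and $f^n\to p$ uniformly on compact subsets of $\Omega$.

We recall some facts from \cite{BCL} and \cite[Section 3]{LR1}. A map $f\neq\mathrm{id}$ tangent to the identity is the time one map of a unique formal vector field $X$ of order at least two, its \emph{generator}. Write $X=hX_0$, where $X_0$ has coprime coefficients and defines a formal foliation $\F_f$. The curve $\{h=0\}$ converges and is the one dimensional part of $\Fix(f)$. The map $f$ lifts to the blow-up of $p$ and fixes the exceptional curve pointwise. Let $q$ be a point of that curve which is singular for the lifted foliation, or which lies on the strict transform of $\Fix(f)$. Then the lift of $f$ is tangent to the identity at $q$, and its generator is the lift of $X$.

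The map is \emph{tangential} on a branch $C=\{l=0\}$ of $\Fix(f)$ when $C$ is invariant for $\F_f$. Its index \cite{Ab,BT,ABT} is then
\[
\Ind(f,C,p)=\Res_{t=0}\gamma^*\Bigl(\frac{l\circ f-l}{l\,(u\circ f-u)}\,du\Bigr),
\]
where $u$ is a coordinate which is not constant on $C$. If $h$ has order $n$ along $C$, then $X^j(l)\in(l^{n+2})$ and $X^j(u)\in(l^{n+1})$ for $j\ge2$. So the fraction equals $X_0(l)/(lX_0(u))$ on $C$, and \eqref{eq:ind} gives $\Ind(f,C,p)=\Ind(\F_f,C,p)$.

\begin{teor}[\cite{LRRS,Vi,LR1,LR2}]\label{teor:known}
A map $f\ne\mathrm{id}$ tangent to the identity has a parabolic curve in each of the following cases.
\begin{enumerate}
\item Some formal separatrix of $\F_f$ is not contained in $\Fix(f)$.
\item In some holomorphic coordinates the generator is
\begin{equation}\label{eq:corner}
X=x^my^n\Bigl(x\,a(x,y)\frac{\partial}{\partial x}+y\,b(x,y)\frac{\partial}{\partial y}\Bigr),\qquad m,n\ge1,
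\end{equation}
with $a(0,0)\ne0$, $b(0,0)=0$ and $b(0,y)\not\equiv0$.
\item The generator is as in \eqref{eq:corner}, the number $e=m\,a(0,0)+n\,b(0,0)$ is not zero, and $a(0,0)/e$ and $b(0,0)/e$ have positive real parts.
\end{enumerate}
\end{teor}

Case (1) is \cite[Theorem 7.1]{LRRS}, as quoted in \cite[Theorem 3.1]{LR1}. In case (2) there are parabolic domains foliated by parabolic curves; this is a result of Vivas \cite{Vi}, in the form given in the proof of \cite[Theorem 4.1]{LR1}.

In case (3), \cite[Theorem 1]{LR2} gives an invariant domain on which $f^j\to p$ compactly. On it $f$ is conjugate to $(z,w)\mapsto(z+1,w)$, acting on an open set $W$ with $\bigcup_{j\ge0}(W-(j,0))=\C\times\C^*$. This union is increasing. By compactness, $W$ contains a half-strip $\{\re z>j,\ |\im z|<1,\ w=1\}$, which corresponds to a parabolic curve.

\section{Proof of the results}

The proofs are organized around the following notion.

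\begin{defin}
A divisor $Z\neq0$ is \textbf{null} if $Z\cdot D_v=0$ for every $v$ with $z_v\ne0$. The same term is used for any other symmetric matrix in place of $N$.
\end{defin}

A null divisor exists if and only if some principal minor vanishes. We shall pass from foliations to null divisors and back, and then compare different resolutions.

\subsection{Null divisors under blow-up}

\begin{lemma}\label{lemma:null}
Let $Z$ be a null divisor.
\begin{enumerate}
\item The support of $Z$ contains one of $D_1,\dots,D_r$.
\item The pull-back of $Z$ under further blow-ups is null.
\item On some resolution there is a null divisor with connected support such that $z_v/z_w\notin\Q_{<0}$ whenever $v,w$ are adjacent in the support.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $N$ is negative definite on the compact curves. For (2), $\sigma^*Z$ is orthogonal to the new curves, and its product with the strict transform of $D_v$ is $Z\cdot D_v$.

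For (3), suppose that $z_v/z_w=-a/b$ at a corner, with $a,b$ coprime positive integers, and blow up this corner. The new curve has coefficient $z_v+z_w$. If $a=b$, it is not in the support. Otherwise just one of the two new corners has a negative ratio, and the sum $a+b$ has decreased. After finitely many steps no such corner is left. Finally, the restriction of a null divisor to a connected component of its support is null.
\end{proof}

\subsection{From a foliation to a null divisor}

\begin{propos}\label{propos:nec}
Let $\F$ be a holomorphic or formal foliation with separatrices $S_i$ of indices $c_i$, and let $\pi$ be a resolution of $S$. Suppose that all the $D_v$ are invariant, that all the singular points of $\tilde\F$ are reduced, and that the $D_v$ have index zero at all points other than the corners. Then there is a null divisor $Z$. If no corner is a saddle-node, $Z$ can be chosen with full support and with
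\begin{equation}\label{eq:ratio}
\Ind(\tilde\F,D_v,D_v\cap D_w)=-z_w/z_v
\end{equation}
at every corner.
\end{propos}

\begin{proof}
Every corner is a singular point, whose separatrices are the two components through it. In the dual tree, contract the edges given by nondegenerate corners, and orient each remaining edge from the weak separatrix to the strong one. The resulting finite tree has a vertex with no outgoing edge. This vertex is a subtree $T\subset V$ whose inner edges are nondegenerate. At a corner between $v\in T$ and $w\notin T$ the curve $D_v$ is strong, and so has index zero.

The two indices at a nondegenerate corner have product one, and $T$ is a tree. So there are numbers $z_v\in\C^*$, $v\in T$, which satisfy \eqref{eq:ratio} on the edges of $T$. Put $z_v=0$ outside $T$. For $v\in T$, formula \eqref{eq:sum} reads $N_{vv}=-\sum_{w\ne v}N_{vw}z_w/z_v$, that is, $Z\cdot D_v=0$. If there are no saddle-node corners, then $T=V$.
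\end{proof}

\subsection{From a null divisor to a foliation}

\begin{propos}\label{propos:suff}
If $N_\pi(c)$ has a null divisor, there is a holomorphic foliation whose formal separatrices are exactly $S_1,\dots,S_r$, with indices $c_1,\dots,c_r$.
\end{propos}

\begin{proof}
Changing the resolution, take $Z$ as in Lemma \ref{lemma:null}(3). Let $T$ be its support and $I=T\cap\{1,\dots,r\}$. We may assume that $1\in I$. Let $l_i$ be a reduced equation of $S_i$, and let $\ord_v$ denote the order along $D_v$.

\smallskip
\emph{Step 1: a logarithmic form and a function.}
Let $W$ be the set of compact components which are not in $T$ but meet $T$. Each $w\in W$ is adjacent to exactly one vertex $v(w)\in T$. Choose a germ $\tilde\Gamma_w$ of smooth curve transversal to $D_w$ at a point $q_w$ which is not a corner. Let $\Gamma_w=\{g_w=0\}$ be its image under $\pi$.

Suppose that $Y=\sum_{v\in T}y_vD_v$ is orthogonal to the compact curves of $T$. Then $Y-\sum_wy_{v(w)}\tilde\Gamma_w$ is orthogonal to all the compact curves, and therefore
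\begin{equation}\label{eq:pull}
Y-\sum_{w\in W}y_{v(w)}\tilde\Gamma_w=\pi^*\Bigl(\sum_{i\in I}y_iS_i-\sum_{w\in W}y_{v(w)}\Gamma_w\Bigr).
\end{equation}
We apply this twice. First take $Y=Z$, and put
\[
\theta=\sum_{i\in I}z_i\frac{dl_i}{l_i}-\sum_{w\in W}z_{v(w)}\frac{dg_w}{g_w}.
\]
Then $\pi^*\theta$ is logarithmic. It has residue $z_v$ along $D_v$ for $v\in T$, and its only other poles are the $\tilde\Gamma_w$.

Next prescribe $y_i=1$ for $i\in I$, and solve the equations $Y\cdot D_v=0$ for the compact $v\in T$. These vertices, if there are any, form a connected set adjacent to $D_1$. So all the $y_v$, $v\in T$, are positive and rational. Multiply $Y$ by a positive integer to make them integers, and put
\[
\Phi=\prod_{i\in I}l_i^{\,y_i}\Big/\prod_{w\in W}g_w^{\,y_{v(w)}}.
\]
By \eqref{eq:pull}, the zeros of $\Phi\circ\pi$ are exactly the $D_v$ with $v\in T$, and its poles are exactly the $\tilde\Gamma_w$.

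\smallskip
\emph{Step 2: the foliation.}
For each $j\in\{1,\dots,r\}\setminus I$ let $\psi_j$ be a holomorphic germ divisible by $\prod_{k\ne j}l_k$ and not by $l_j$. It will be specified in Step 4. Let $\F$ be the foliation defined by
\begin{equation}\label{eq:omega}
\omega=\theta+\Phi\,\frac{dl_1}{l_1}+\sum_{j\notin I}\psi_j\frac{dl_j}{l_j}.
\end{equation}
Away from the $\tilde\Gamma_w$, the form $\pi^*\omega$ has logarithmic poles along $\bigcup D_v$ and no other pole. The function $\psi_j\circ\pi$ vanishes on every component except $D_j$. So the residue of $\pi^*\omega$ along $D_v$ is the function
\[
R_v=\begin{cases}
z_v&\text{if }v\in T,\\
\ord_v(l_1)\,(\Phi\circ\pi)|_{D_v}&\text{if }v\notin T\text{ and }D_v\text{ is compact},\\
(\psi_j\circ\pi)|_{D_j}&\text{if }v=j\notin I.
\end{cases}
\]
None of these is identically zero, so all the $D_v$ are invariant. In the second case $R_v$ vanishes only where $D_v$ meets a component of $T$. In the third case it vanishes at the corner.

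\smallskip
\emph{Step 3: the singular points.}
Let $q\in D_v=\{y=0\}$ be a point of $E$ which is neither a corner nor one of the $q_w$. The form $y\,\pi^*\omega$ is holomorphic, and its value at $q$ is $R_v(q)\,dy\ne0$. So $q$ is a regular point.

At $q_w$ take coordinates with $D_w=\{y=0\}$ and $\tilde\Gamma_w=\{x=0\}$. Then $\Phi\circ\pi$ is a unit times $x^{-k}$, with $k\ge1$, and $x^ky\,\pi^*\omega$ is holomorphic. Only the middle term of \eqref{eq:omega} contributes to its value at $q_w$, which is a nonzero multiple of $dy$. So $q_w$ is regular too.

At a corner $q$, with $D_v=\{x=0\}$ and $D_w=\{y=0\}$, we have
\[
\pi^*\omega=a\,\frac{dx}x+b\,\frac{dy}y,\qquad a|_{D_v}=R_v,\quad b|_{D_w}=R_w,
\]
with $a,b$ holomorphic. The vector field $bx\,\partial_x-ay\,\partial_y$ is tangent to the foliation and has eigenvalues $R_w(q)$ and $-R_v(q)$. Up to exchanging $v$ and $w$, there are three cases.
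\begin{itemize}
\item Both $v$ and $w$ are in $T$. The ratio of the eigenvalues is $-z_w/z_v\notin\Q_{>0}$.
\item Both are compact and outside $T$. Then $\Phi\circ\pi$ is a unit at $q$, and the ratio is $-\ord_w(l_1)/\ord_v(l_1)<0$.
\item Either $v\in T$ and $w\notin T$, or $v$ is compact and $w=j\notin I$. Then $R_v(q)\ne0$, $R_w(q)=0$ and $R_w\not\equiv0$. So $q$ is a saddle-node with strong separatrix $D_v$.
\end{itemize}
Thus the only singular points on $E$ are the corners, and they are reduced. Every formal invariant branch through a point of $E$ therefore lies in some $D_v$. Hence the formal separatrices of $\F$ are exactly the $S_i$.

\smallskip
\emph{Step 4: the indices.}
Let $i\in I$, and let $D_v$ meet $D_i$ at $q$. We have $R_v(q)=z_v$, also when $v\notin T$, since both sides then vanish. By \eqref{eq:ind} the index of $D_i$ at $q$ is $-z_v/z_i$. This equals $N_{ii}$, because $Z\cdot D_i=0$. By \eqref{eq:sum}, $\Ind(\F,S_i,p)=c_i$.

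Let now $j\notin I$, let $\gamma_j$ parametrize $S_j$, and put $\alpha=\theta+\Phi\,dl_1/l_1$. This form does not depend on the functions $\psi_k$. For $k\ne j$ the function $\psi_k$ vanishes on $S_j$, so
\[
\Ind(\F,S_j,p)=-\Res_{t=0}\gamma_j^*(\alpha/\psi_j).
\]
If $D_v$ meets $D_j$ at $q$, then $\gamma_j^*\alpha=a(t)\,dt/t$ with $a$ holomorphic and $a(0)=R_v(q)\ne0$. The local ring of $S_j$ contains all convergent series in $t$ of sufficiently high order. Hence so does its nonzero ideal generated by $\prod_{k\ne j}l_k$. For $L$ large we can therefore choose $\psi_j$ with
\[
\psi_j(\gamma_j(t))=\frac{a(t)\,t^L}{1-c_jt^L}.
\]
Then $\gamma_j^*(\alpha/\psi_j)=(1-c_jt^L)\,t^{-L-1}dt$, and the index is $c_j$.
\end{proof}

\subsection{Reduction to a single resolution}

\begin{propos}\label{propos:single}
Conditions {\rm(b)} and {\rm(c)} of Theorem \ref{teor:main} are equivalent.
\end{propos}

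\begin{proof}
Any two resolutions are dominated by a third one. By Lemma \ref{lemma:null}(2), it is enough in (b) to consider resolutions $\pi'=\pi\circ\sigma$.

Divide the curves contracted by $\sigma$ into two sets $K$ and $O$. For a divisor $Z$ on $\pi$, let $\hat Z$ be the unique divisor on $\pi'$ which has the coefficients of $Z$ on the strict transforms $\tilde D_v$, has coefficient zero on $O$, and is orthogonal to $K$. The divisor $Y(Z)=\sigma^*Z-\hat Z$ is contracted by $\sigma$. Hence
\[
B(Z,Z')=-Y(Z)\cdot Y(Z')
\]
is a rational positive semidefinite form, and
\begin{equation}\label{eq:schur}
\hat Z\cdot\tilde D_v=\hat Z\cdot\hat D_v=Z\cdot D_v-B(Z,D_v).
\end{equation}
It follows that $\hat Z$ is null if and only if $Z$ is null for $N_\pi(c)-B$. Moreover, every null divisor on $\pi'$ is of the form $\hat Z$: take as $K$ the set of contracted curves in its support. It remains to show that the forms $B$ obtained in this way are exactly those of $\B_\pi$.

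We have $B=\sum_qB_q$, where $q$ runs over the points of $E$ blown up by $\sigma$, and $B_q$ involves only the coefficients of the components through $q$. If no curve of $O$ lies over $q$, then $B_q=0$.

\smallskip
\emph{Every $B$ belongs to $\B_\pi$.}
If $q$ lies on a single component $D_v$, which is then compact, $B_q=\kappa z_v^2$ with $\kappa\in\Q_{\ge0}$. Let $q=D_v\cap D_w$, with $D_w$ compact, and suppose that some curve of $O$ lies over $q$. Write $B_q=az_v^2+2\delta z_vz_w+bz_w^2$. We claim that $0<\delta\le1$.

The divisor $\hat D_v$ is effective, because $-N_K^{-1}$ has nonnegative entries. By \eqref{eq:schur}, $1-\delta=\hat D_v\cdot\tilde D_w\ge0$. Let $N_q$ be the intersection matrix of the curves $F$ over $q$, and let $u_v$ be the vector with entries
\[
-Y(D_v)\cdot F=\hat D_v\cdot F\ge0 .
\]
The part of $Y(D_v)$ over $q$ is $-N_q^{-1}u_v$. It is not zero, since it has positive coefficient on the curves of $O$ over $q$. So $u_v\ne0$, and likewise $u_w\ne0$. Therefore $\delta=u_v^{\,T}(-N_q^{-1})u_w>0$, and the claim is proved.

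Since $ab\ge\delta^2$, we have $a>0$. With $t=a/\delta$,
\[
B_q=\delta\bigl(tz_v^2+2z_vz_w+t^{-1}z_w^2\bigr)+(b-\delta^2/a)z_w^2,
\]
which is of the form \eqref{eq:B}.

\smallskip
\emph{Every element of $\B_\pi$ occurs.}
We obtain each nonzero term of \eqref{eq:B} at a different point $q$, with a single curve $F\in O$ over $q$. Let $F^\vee$ be the divisor over $q$ which satisfies $F^\vee\cdot F=-1$ and is orthogonal to the other curves over $q$. Let $s_F=-F^\vee\cdot F^\vee$, which is also the coefficient of $F$ in $F^\vee$. Let $\ord_FZ$ be the coefficient of $F$ in $\sigma^*Z$. The part of $Y(Z)$ over $q$ is $(\ord_FZ/s_F)F^\vee$, so
\[
B_q(Z,Z)=(\ord_FZ)^2/s_F.
\]

Take coordinates $(x,y)$ at $q$ and coprime positive integers $a,b$. Let $F_0$ be the curve, obtained by successive blow-ups, which defines the monomial valuation with $\ord x=a$ and $\ord y=b$. The strict transform of $\{x^b=y^a\}$ meets $F_0$ transversally and misses the other curves over $q$. So $F_0^\vee$ is the exceptional part of its total transform, and $s_{F_0}=ab$.

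If $q$ lies only on $D_v=\{x=0\}$, the choice $F=F_0$ gives $B_q=(a/b)z_v^2$. This realizes any $\kappa_v>0$. If $q$ is the corner of $D_v=\{x=0\}$ and $D_w=\{y=0\}$, it gives $B_q=(az_v+bz_w)^2/ab$. This realizes $\delta=1$ with any $t=a/b$.

To get $\delta<1$, take coordinates $(\xi,\eta)$ at a general point of $F_0=\{\xi=0\}$. Let $\tau$ be a sequence of blow-ups producing the monomial curve $F$ with $\ord\xi=k$ and $\ord\eta=k'$, where $k,k'$ are coprime. Let $F^\vee_\tau$ be the analogue of $F^\vee$ for $\tau$ alone. It has product $k$ with the strict transform of $F_0$, so $F^\vee=k\,\tau^*F_0^\vee+F_\tau^\vee$. Hence $s_F=k^2ab+kk'$, while $\ord_FZ=k(az_v+bz_w)$. This gives $t=a/b$ and $\delta=kab/(kab+k')$, which takes every rational value in $(0,1)$.
\end{proof}

\subsection{Proof of the results on foliations}

\begin{proof}[Proof of Theorem \ref{teor:main}]
Assume (a), and take a resolution of $S$ which reduces the singularities of $\F$. There are finitely many separatrices, so all the components are invariant. Let $q\in D_v$ be a singular point which is not a corner. Its second formal separatrix diverges, since otherwise it would project to a separatrix different from the $S_i$. So $q$ is a saddle-node with strong separatrix $D_v$, and $D_v$ has index zero at $q$. Proposition \ref{propos:nec} gives (b).

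Proposition \ref{propos:suff} gives (b)$\Rightarrow$(a) and the last assertion. Proposition \ref{propos:single} completes the proof.
\end{proof}

\begin{lemma}\label{lemma:intr}
If $c\in\Lambda(S)$, there are a nonempty $I\subset\{1,\dots,r\}$ and a rational positive semidefinite matrix $P$ such that $\det(A(c)_I-P)=0$.
\end{lemma}

\begin{proof}
Let $Z$ be null with support $T$, and put $I=T\cap\{1,\dots,r\}$. For $i\in I$ let $Z_i$ be the sum of $D_i$ and a combination of the compact curves of $T$, chosen so that $Z_i$ is orthogonal to those curves. Then $Z=\sum_{i\in I}z_iZ_i$ and $Z\cdot Z_j=0$ for $j\in I$, so the matrix $(Z_i\cdot Z_j)$ is singular. The divisors $Y_i=\pi^*S_i-Z_i$ are rational and compact. By \eqref{eq:proj}, $Z_i\cdot Z_j=A(c)_{ij}+Y_i\cdot Y_j$. Take $P_{ij}=-Y_i\cdot Y_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol:main}]
(3) Suppose that $c\in\Lambda(S)$, and let $\lambda\ne0$ satisfy $A(c)_I\lambda=P\lambda$. Then $\bar\lambda^TA(c)_I\lambda$ is real and nonnegative. Its real part is $\bar\lambda^TA(\re c)_I\lambda$ and its imaginary part is $\sum|\lambda_i|^2\im c_i$. This excludes the first two cases. Moreover $\det(A(c)_I-P)$ is a rational linear combination of the products $\prod_{i\in J}c_i$, with coefficient one for $J=I$. This excludes the third.

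(2) One direction is contained in (3). Suppose that $c$ is rational and $A(c)$ is not negative definite. By \eqref{eq:proj}, $N=N_\pi(c)$ is not negative definite either. Let $T$ be a minimal set for which $N_T$ is not negative definite.

If $T$ contains a compact component $v$, then $N_{T\setminus\{v\}}$ is negative definite. So its Schur complement in $N_T$ is a rational number $\kappa\ge0$. For $B=\kappa z_v^2$ the minor of $N-B$ on $T$ vanishes.

Otherwise $T=\{i\}$, because the $D_i$ are disjoint, and $N_{ii}\in\Q_{\ge0}$. If $N_{ii}=0$, take $B=0$. If not, take the single term of \eqref{eq:B} given by the edge at $i$, with $\delta=1$ and $t=N_{ii}$. In both cases $(N-B)_{ii}=0$. By Theorem \ref{teor:main}, $c\in\Lambda(S)$.

(1) Lemma \ref{lemma:intr} gives $\Lambda(S)\subset\Q_{\ge0}$, and (2) gives the opposite inclusion.
\end{proof}

\begin{osserv}
For an irreducible curve $S=\{l=0\}$ different from $\{x=0\}$, the positive indices are realized by the closed forms $d(x^a/l^b)+dl/l$, with $a,b\ge1$. Such a form has a nonzero residue on any other branch, so $S$ is its only separatrix. By \eqref{eq:ind} the index is $(a/b)\,(S\cdot\{x=0\})$.
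\end{osserv}

\subsection{Proof of the result on maps}

\begin{proof}[Proof of Theorem \ref{teor:diff}]
Suppose that $f$ has no parabolic curve. By Theorem \ref{teor:known}(1), the formal separatrices of $\F_f$ are exactly $S_1,\dots,S_r$.

Blow up $p$. Then blow up singular points of the foliation and points of the strict transform of $\Fix(f)$, until the foliation is reduced and the total transform of $\Fix(f)$ has normal crossings. We obtain a resolution $\pi$ of $S=S_1\cup\dots\cup S_r$, and a lift $\tilde f$ which fixes $E$ pointwise. All the exceptional curves are invariant, since there are finitely many formal separatrices. Both formal separatrices of a singular point must lie in $\bigcup D_v$, so every singular point is a corner.

At a corner $q$, the fixed set of $\tilde f$ consists of the two components through $q$. So the generator of $\tilde f$ has the form \eqref{eq:corner}. A parabolic curve for $\tilde f$ at $q$ contains no fixed point, so it would avoid $E$ and project to a parabolic curve for $f$. By Theorem \ref{teor:known}(2), $q$ is therefore not a saddle-node. By Theorem \ref{teor:known}(3), the ratio of its eigenvalues is not a positive real number.

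Proposition \ref{propos:nec} now gives a null divisor $Z$ with full support which satisfies \eqref{eq:ratio}. By Lemma \ref{lemma:null}(1), $r\ge1$. Since $Z$ is orthogonal to every component, we have $Z=\pi^*(\sum z_iS_i)$, and \eqref{eq:proj} gives $A(c)\lambda=0$ for $\lambda=(z_1,\dots,z_r)\in(\C^*)^r$.

Suppose that $c$ is real, and choose a root in the dual tree. If $v$ has parent $w$ and children $u$, then
\[
z_w/z_v=-N_{vv}-\sum_uz_u/z_v .
\]
By induction from the leaves, all these ratios are real. By \eqref{eq:ratio}, $-z_w/z_v$ is a ratio of eigenvalues, so it is not positive. Hence all the $z_v$ are positive multiples of one complex number, and $\lambda$ can be taken positive.

For the converse, let $\lambda$ be a positive vector with $A(c)\lambda=0$. Put $l=l_1\cdots l_r$ and $\theta=\sum\lambda_i\,dl_i/l_i$. On a resolution, $\theta$ has a positive residue along every component, so it has no zeros off $S$ near $p$. Thus the holomorphic form $l\theta$ has coprime coefficients. Let $X_0$ be the vector field whose contraction with $dx\wedge dy$ is $l\theta$, and let $f$ be the time one map of $l^2X_0$.

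The map $f$ is tangent to the identity, $\Fix(f)=S$, and $f$ is tangential on every branch. By \eqref{eq:ind},
\[
\Ind(f,S_i,p)=-\frac1{\lambda_i}\sum_{j\ne i}\lambda_j\,S_i\cdot S_j=c_i.
\]
The continuous function $\prod|l_i|^{\lambda_i}$ is invariant under $f$ and vanishes exactly on $S$. So an orbit converging to $p$ lies in $S$, and is therefore constant.
\end{proof}

\section{Applications}

First, no condition on the indices can give more than one new separatrix.

\begin{propos}
For every $S$ and every $c\in\C^r$ there is a foliation which has each $S_i$ as a separatrix of index $c_i$, and which has exactly one more separatrix.
\end{propos}

\begin{proof}
Add any branch $S_0$, choose a resolution of $S_0\cup S$, and put $c_0=d_0$. The corresponding diagonal entry of $N$ is zero, so Theorem \ref{teor:main} applies.
\end{proof}

Next we find the exact threshold for one branch in the presence of others.

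\begin{propos}
Let $S=S_0\cup S_1\cup\dots\cup S_n$. Suppose that $c_1,\dots,c_n$ are rational and that the block $A'$ of $A(c)$ given by $S_1,\dots,S_n$ is negative definite. Put $b=(S_0\cdot S_j)_{j\ge1}$ and $\beta=b^TA'^{-1}b$. Then $c$ forces another separatrix if and only if $c_0\notin\Q_{\ge\beta}$.
\end{propos}

\begin{proof}
Suppose that $c\in\Lambda(S)$. The set $I$ of Lemma \ref{lemma:intr} contains $0$, since otherwise $A(c)_I-P$ would be negative definite. For the same reason the coefficient of $c_0$ in $\det(A(c)_I-P)$ is not zero. So $c_0$ is rational. For rational $c_0$ apply Corollary \ref{corol:main}(2), noting that $A(c)$ is negative definite exactly when $c_0<\beta$.
\end{proof}

For instance, let $S_0$ have multiplicity $m$, and let $S_1,\dots,S_n$ be smooth and transversal to each other and to $S_0$. If $c_j\le-(2n-1)$ for all $j\geq1$, the eigenvalues of $A'$ are at most $-n$, so $\beta\ge-m^2$. This recovers \cite[Proposition 4.1]{DI}. If $c_1=\dots=c_n=-s$ with $s$ rational, it is enough that $s>n-1$, and the threshold is $\beta=-nm^2/(s-n+1)$.

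For maps, Theorem \ref{teor:diff} with $r=0$ contains Abate's theorem \cite{Ab} on isolated fixed points. With $r=1$ it gives the following local and global statements. In the global one the self-intersection may have either sign.

\begin{corol}
Let $f$ be a holomorphic self-map of $M$ whose fixed point set is a locally irreducible curve $S$, on which $f$ is tangential.
\begin{enumerate}
\item If $\Ind(f,S,p)\ne0$, then $f$ has a parabolic curve at $p$.
\item If $S$ is compact and $S\cdot S\ne0$, then $f$ has a parabolic curve at some point of $S$.
\end{enumerate}
\end{corol}

\begin{proof}
For (1) we only have to check that $f$ is tangent to the identity at $p$. If $S$ is singular at $p$, this holds because the components of $f-\mathrm{id}$ are divisible by an equation of $S$. If $S=\{y=0\}$, tangentiality means that $f=(x+y^na,\ y+y^{n+1}b)$ with $n\ge1$ and $a(x,0)\not\equiv0$. The index is the residue of $b(x,0)/a(x,0)$. If it is not zero, then $a(0,0)=0$, and so $df_p=\mathrm{id}$.

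For (2), the indices of $f$ along $S$ add up to $S\cdot S$ by \cite{BT,ABT}, so one of them is not zero.
\end{proof}

\begin{osserv}\label{osserv:nonreal}
For non-real $c$, a kernel vector with nonzero entries does not always come from a map with $\Fix(f)=S$ and no parabolic curve. Take $S=\{xy=0\}$ and $c=(\sqrt{-1},-\sqrt{-1})$, for which $A(c)$ has such a vector, and suppose that $f$ is such a map. By the proof of Theorem \ref{teor:diff}, the axes are the only formal separatrices of $\F_f$, and its reduction has no saddle-node. By \cite[Lemma 4.3]{LR1}, $\F_f$ is then reduced. So the generator is as in \eqref{eq:corner}, with $b(0,0)/a(0,0)=\pm\sqrt{-1}$, and Theorem \ref{teor:known}(3) gives a parabolic curve, a contradiction. For a general reducible curve we have not determined which non-real vectors force a parabolic curve.
\end{osserv}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abate, \emph{The residual index and the dynamics of holomorphic maps tangent to the identity}, Duke Math. J. 107 (2001), 173--207.
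\bibitem{ABT} M. Abate, F. Bracci and F. Tovena, \emph{Index theorems for holomorphic self-maps}, Ann. of Math. 159 (2004), 819--864.
\bibitem{Br} F. Bracci, \emph{The dynamics of holomorphic maps near curves of fixed points}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 493--520.
\bibitem{BT} F. Bracci and F. Tovena, \emph{Residual indices of holomorphic maps relative to singular curves of fixed points on surfaces}, Math. Z. 242 (2002), 481--490.
\bibitem{BCL} F. E. Brochero Mart\'inez, F. Cano and L. L\'opez-Hernanz, \emph{Parabolic curves for diffeomorphisms in $(\C^2,0)$}, arXiv:math/0611019.
\bibitem{Bru} M. Brunella, \emph{Birational geometry of foliations}, IMPA, Rio de Janeiro, 2000.
\bibitem{Cam} C. Camacho, \emph{Quadratic forms and holomorphic foliations on singular surfaces}, Math. Ann. 282 (1988), 177--184.
\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.
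\bibitem{Ca} J. Cano, \emph{Construction of invariant curves for singular holomorphic vector fields}, Proc. Amer. Math. Soc. 125 (1997), 2649--2650.
\bibitem{DI} F. Degli Innocenti, \emph{Holomorphic dynamics near germs of singular curves}, arXiv:math/0502044.
\bibitem{FFM} M. Falla Luza, P. Fern\'andez S\'anchez and D. Mar\'in, \emph{Formulae for indices of holomorphic foliations via reduction of singularities}, arXiv:2604.08464.
\bibitem{Ge} Y. Genzmer, \emph{Construction of foliations with prescribed separatrix}, arXiv:math/0605755.
\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.
\bibitem{LH} L. L\'opez-Hernanz, \emph{Local dynamics of tangent to the identity biholomorphisms in dimension two}, arXiv:2610.01520.
\bibitem{LRRS} L. L\'opez-Hernanz, J. Raissy, J. Rib\'on and F. Sanz S\'anchez, \emph{Stable manifolds of two-dimensional biholomorphisms asymptotic to formal curves}, Int. Math. Res. Not. (2021).
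\bibitem{LR1} L. L\'opez-Hernanz and R. Rosas, \emph{Characteristic directions of two-dimensional biholomorphisms}, Compos. Math. 156 (2020); numbering as in arXiv:1803.01954.
\bibitem{LR2} L. L\'opez-Hernanz and R. Rosas, \emph{A flower theorem in dimension two}, arXiv:2210.06389.
\bibitem{Mo} L. Molino, \emph{The dynamics of maps tangent to the identity and with non-vanishing index}, arXiv:math/0501537.
\bibitem{ORV} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez and S. M. Voronin, \emph{On Camacho--Sad's theorem about the existence of a separatrix}, Internat. J. Math. 21 (2010).
\bibitem{Pe} J. V. Pereira, \emph{Closed meromorphic $1$-forms}, arXiv:2206.09745.
\bibitem{Seb} M. Sebastiani, \emph{Sur l'existence de s\'eparatrices locales des feuilletages des surfaces}, An. Acad. Brasil. Ci\^enc. 69 (1997), 159--162.
\bibitem{Sei} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.
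\bibitem{Su} T. Suwa, \emph{Indices of holomorphic vector fields relative to invariant curves on surfaces}, Proc. Amer. Math. Soc. 123 (1995), 2989--2997.
\bibitem{To} M. Toma, \emph{A short proof of a theorem of Camacho and Sad}, Enseign. Math. 45 (1999), 311--316.
\bibitem{Vi} L. Vivas, \emph{Degenerate characteristic directions for maps tangent to the identity}, Indiana Univ. Math. J. 61 (2012), 2019--2040.
\end{thebibliography}
\end{document}
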